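# Hyperscaling and a Lower Bound on the Liberation Exponent of a Flux Line from a Columnar Pin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a flux line (FL) attracted to a columnar pin in short-range Gaussian point disorder. We prove that its localization length and binding free energy obey zero-temperature hyperscaling, and that the liberation exponent satisfies $\nu_\perp\ge2\zeta\ge1$, where $\zeta$ is the bulk wandering exponent. Exponents are defined as upper limits, so no scaling hypothesis is needed. The results hold at every positive temperature in three dimensions, and in any dimension where the bulk fluctuation exponent is positive. In three dimensions they exclude the mean-field estimate $\nu_\perp\approx0.78$ and, with the measured $\zeta$, give $\nu_\perp\gtrsim1.24$.

---

Defects act on a flux line in a type II superconductor in two opposing ways. A columnar track holds it straight, while point impurities reward it for wandering. Balents and Kardar [1] argued that in three dimensions this competition produces an unbinding transition, at which the localization length diverges with a liberation exponent $\nu_\perp$. Their simulations gave $\nu_\perp=1.3\pm0.6$, and their mean-field (MF) theory gave $0.78$. Later numerical and renormalization-group studies support the transition [2,3], and recent data have been collapsed with $\nu_\perp\simeq1.8$ [4]. Rigorous work has concentrated on whether a weak defect binds in two dimensions [5]. To our knowledge, no bound on $\nu_\perp$ has been proved for this transition.

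In this letter we prove such a bound, together with the hyperscaling relation that Ref. [1] found within MF theory. The FL crosses layers $k\in\mathbb Z$ at positions $x_k\in\mathbb R^m$, with $m=d-1\ge1$. Its partition function between $x_s=x$ and $x_t=y$ is

$$Z^\Delta_{s,t}(x,y)=\int\prod_{k=s+1}^{t}p_1(x_k-x_{k-1})\prod_{k=s+1}^{t-1}e^{\xi_k(x_k)+\Delta v(x_k)}\,dx_k, \tag{1}$$

where $p_n(x)=(2\pi n)^{-m/2}e^{-|x|^2/2n}$. The disorder is $\xi_k=\phi*W_k$, with $W_k$ independent Gaussian white noises on $\mathbb R^m$. The pin has strength $\Delta\ge0$ and profile $v=\phi*\psi$. Here $\phi$ and $\psi$ are any nonzero, nonnegative smooth functions of compact support. After rescaling $x$, this covers every positive temperature, stiffness and disorder strength. We put $h^\Delta=\ln Z^\Delta$, and write $\mathbb E$ for disorder averages and $\langle\cdot\rangle$ for thermal ones.

Without the pin, let $f=\lim N^{-1}\mathbb E\,h^0_{0,N}(0,0)$. Removing the elastic and extensive terms leaves

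$$Y_{s,t}(x,y)=h^0_{s,t}(x,y)-\ln p_{t-s}(y-x)-f(t-s),\qquad Y_n=Y_{0,n}(0,0). \tag{2}$$

We define the bulk exponents by

$$\omega=\limsup_{n\to\infty}\frac{\ln(1+\operatorname{Var}Y_n)}{2\ln n},\qquad \zeta=\frac{1+\omega}{2}, \tag{3}$$

the second equation being the usual exponent identity. The Gaussian Poincaré inequality gives $0\le\omega\le1/2$. Simulations in $d=3$ give $\omega\approx0.24$ and $\zeta\approx0.62$ [6].

For a line of length $N$ with both ends on the axis, the binding free energy and localization length are

$$F(\Delta)=\lim_{N\to\infty}\frac{\mathbb E\,h^\Delta_{0,N}(0,0)}{N}-f,\qquad \ell(\Delta)^2=\limsup_{N\to\infty}\frac1N\sum_{k=1}^N\mathbb E\langle|x_k|^2\rangle. \tag{4}$$

The function $F$ is continuous, convex and nondecreasing, with $F(0)=0$. Confining the line to a ball on which $v$ is positive shows that $F\to\infty$. Let $\Delta_c$ be the largest zero of $F$, and put $\theta=\Delta-\Delta_c$.

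**Theorem.** *Suppose that $d\le3$, or that $\omega>0$. Then $\ell$ is finite if and only if $\Delta>\Delta_c$, and*

$$\limsup_{\theta\downarrow0}\frac{\ln\ell}{\ln(1/F)}=\frac{\zeta}{1-\omega}, \tag{5}$$

$$F\le\theta^{\,2(1-\omega)-o(1)}\quad\text{as }\theta\downarrow0. \tag{6}$$

*Consequently*

$$\nu_\perp\equiv\limsup_{\theta\downarrow0}\frac{\ln\ell}{\ln(1/\theta)}\ \ge\ 2\zeta\ \ge\ 1. \tag{7}$$

If $\ell$ follows a power law, as assumed in Ref. [1], then $\nu_\perp$ is its exponent. If $F=\theta^{1-\alpha+o(1)}$, then Eq. (5) reads $1-\alpha=(1-\omega)\nu_\parallel$, with $\nu_\parallel=\nu_\perp/\zeta$.

Equation (6) rests on the observation, due to Harris and to Chayes et al. [7], that a shift of $\Delta$ by $\theta$ is masked by the disorder on lengths below $\theta^{-2}$. The main work lies in Eq. (5), which converts an energy into a distance. We must show that the bulk offers "bubbles" whose free energy is better than the infinite-volume rate, that they are not too rare, and that they can avoid the pin. We treat the bulk first, then bound $F$ and $\ell$ from above, and finally bound $\ell$ from below.

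Constants $c,C$ may depend on the model, on fixed auxiliary exponents, and on an upper bound for $\Delta$. Constants $b$ depend only on $d$ and the bulk exponent. An event indexed by a length $n$ is *rare* if its probability is $O(n^{-p})$ for every $p$. We use four standard facts.

*Tilt symmetry* [8]. Translating each layer by its own deterministic vector preserves the law of the disorder. Hence the field $Y_{s,t}(x,y)$ is stationary under separate translations of $x$ and $y$. The model is also symmetric under reversal of the layers.

*Endpoint convexity.* By Eq. (1), $h^\Delta_{s,t}(x,y)+|x|^2/2$ is convex in $x$, and likewise in $y$. The same holds for $Y$. So on a product of unit cubes, $Y$ is at most its largest value at the vertices plus $C$. Reflecting through a vertex shows that $|Y|$ is at most $9$ times its largest value at nearby lattice points, plus $C$. Restricting $x_t$ to the unit cube centered at $z$ and using Jensen's inequality gives

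$$h^\Delta_{s,u}(x,y)\ge h^\Delta_{s,t}(x,z)+h^\Delta_{t,u}(z,y)+\bar\xi_t(z)-C, \tag{8}$$

where $\bar\xi_t(z)$ is the average of $\xi_t$ over that cube. By superadditivity, the limits defining $f$ and $F$ exist, and $\mathbb E\,h^\Delta_{0,n}(0,0)\le(f+F)n+C$.

*Gaussian convexity.* By Ehrhard's inequality [9], a convex function $X$ of a Gaussian field has the law of $\Gamma(\mathcal N)$, with $\mathcal N$ standard normal and $\Gamma$ convex and nondecreasing. In particular, $P(X\le\mathbb EX)\ge1/2$.

*Shift bound.* Shift the noises $W_k$ by deterministic functions of total squared $L^2$ norm $\sigma^2$. By the Cameron–Martin formula and the Cauchy–Schwarz inequality, an event of probability $P$ then has probability at most $e^{\sigma^2/2}P^{1/2}$.

First, we study the bulk through the moments $M_n(q)=\mathbb Ee^{qY_n}$, $0<q\le1$. Cutting the line at layer $n$ expresses $e^{Y_{n+n'}}$ as a Gaussian average over $z$ of $\exp[Y_{0,n}(0,z)+\xi_n(z)+Y_{n,n+n'}(z,0)]$. Jensen's inequality and tilt symmetry show that $\mathbb EY_n$ and $\ln M_n(q)$ are superadditive. Therefore

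$$\mathbb EY_n\le0,\qquad M_n(q)\le e^{n\Lambda(q)},\qquad \Lambda(q)\equiv\lim n^{-1}\ln M_n(q). \tag{9}$$

The function $\Lambda$ is convex, and $0\le\Lambda(q)\le Cq^2$ by Jensen's inequality and Gaussian concentration. In particular it is nondecreasing. Put

$$\omega_*=\inf\{w>0:\ \Lambda(q)\le q^{1/w}\text{ for all small }q\}\le1/2 .$$

We shall see that $\omega_*=\omega$.

Following the approach of Alexander [10], we need a reverse inequality. For an integer $r\ge1$, let $Q=[0,r]^m$ and $U_L=\sup_{x,y\in Q}Y_{0,L}(x,y)$. Then

$$L\Lambda(q)\le\ln\mathbb Ee^{qU_L}+m\ln\!\Big(3+\frac{3\sqrt{L/q}}{r}\Big)+q\ln(Cr^m). \tag{10}$$

To prove this, cut a line of length $nL$ into $n$ pieces, and fix the cubes $g_i+Q$, $g_i\in r\mathbb Z^m$, that contain the cuts. Bound $Y$ on each piece, and $\xi$ at each cut, by its supremum over these cubes. The suprema are independent, and those of $Y$ have the law of $U_L$. The remaining Gaussian integrals are at most $\prod_{i<n}\pi(g_i-g_{i-1})$, where $\pi(g)=\prod_j\exp[-(|g^{(j)}|-r)_+^2/2L]$. The $q$th power of the sum over cubes is at most the sum of the $q$th powers. Since

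$$\sum_g\pi(g)^q\le\big(3+3\sqrt{L/q}/r\big)^m,\qquad \mathbb Ee^{q\sup_Q\xi}\le(Cr^m)^q,$$

Eq. (10) follows as $n\to\infty$.

Next we show that, for every $w>\omega_*$,

$$P(|Y_n|>\lambda n^w)\le Ce^{-c\lambda}\qquad(n\ge1,\ \lambda>0). \tag{11}$$

Take $\omega_*<w'<w$, $n$ large and $q=n^{-w'}$. Equation (9) gives $M_n(2q)\le C$, which proves the upper tail. For the lower tail we use Gaussian convexity, as in Refs. [11]. Equation (10) with $r=1$ and endpoint convexity give $M_n(q)\ge n^{-C}$. The Paley–Zygmund inequality then gives $P(Y_n\ge-Cq^{-1}\ln n)\ge n^{-C}$. Writing $Y_n=\Gamma(\mathcal N)$ and $z_0=C\sqrt{\ln n}$, we obtain

$$\Gamma(z_0)\ge-Cq^{-1}\ln n,\qquad \Gamma(2z_0)\le Cq^{-1}\ln n,$$

the second bound coming from $M_n(2q)\le C$. Convexity and monotonicity now imply $\Gamma(z)\ge-C(1+|z|)q^{-1}\ln n$ for all $z$. This proves Eq. (11), and hence $\omega\le\omega_*$.

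It is convenient to collect the typical behavior at one scale into a single event. Given $w\in(\omega_*,1)$ and a large integer $\tau$, put

$$G=\tau^w,\qquad r=\lceil\sqrt{\tau G}\,\rceil. \tag{12}$$

Let $\mathcal G_\tau$ be the event that, for all layers $s<t$ in $[-\tau^2,\tau^2]$ with $t-s\le\tau$, and all $|x|,|y|\le\tau^2$:

(i) $|Y_{s,t}(x,y)|\le G$ and $|\xi_t(x)|\le G$;

(ii) without the pin, the line from $(s,x)$ to $(t,y)$ strays more than $r$ from its chord with thermal probability at most $e^{-G/2}$.

The failure of $\mathcal G_\tau$ is rare. Indeed, take $\omega_*<w'<w$. Outside a rare event, $|Y_{s,t}(x,y)|$ and $|\xi_t(x)|$ are at most $\tau^{w'}\ln(\tau+|x|+|y|)$ for these layers and *all* $x,y$. For $Y$ this follows from Eq. (11) with a still smaller exponent, a union bound over lattice points, and endpoint convexity. For $\xi$ it follows from the Gaussian tail of its supremum over a unit cube. This gives (i).

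For (ii), the thermal density of $x_k$ at $z$ is the density for a free Gaussian bridge multiplied by

$$\exp[Y_{s,k}(x,z)+\xi_k(z)+Y_{k,t}(z,y)-Y_{s,t}(x,y)].$$

At distance $u\ge r$ from the chord it is thus at most $\exp[-2u^2/\tau+C\tau^{w'}\ln(\tau+u)]\le e^{-u^2/\tau}$. Integrating over $z$ and summing over $k$ gives (ii).

We call a segment of length $\tau$ whose ends are $O(r)$ apart a *link*. On $\mathcal G_\tau$, a link has $h^\Delta\ge f\tau-CG$, and each use of Eq. (8) costs at most $CG$.

We now find the favorable bubbles. Suppose $\omega_*>0$, and fix a small $\varepsilon>0$. As in Ref. [12], we work at record scales. For $\omega_*/2<w_-<\omega_*$, the sequence $2^{j/w_-}\Lambda(2^{-j})$ is unbounded. At its records, $q=2^{-j}$ satisfies $\Lambda(4q)\le K\Lambda(q)$ with $K=4^{2/\omega_*}$, and eventually $\Lambda(q)\ge q^{1/w_-}$. Letting $w_-\uparrow\omega_*$ gives a sequence $q\to0$ along which

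$$\Lambda(4q)\le K\Lambda(q),\qquad a\equiv1/q=R^{\,\omega_*+o(1)},\qquad R\equiv1/\Lambda(q).$$

Take $\tau=\lceil R^{1-\varepsilon}\rceil$, and let $L$ be the multiple of $\tau$ nearest to $3m\varepsilon R\ln R$. Define $G$ and $r$ by Eq. (12) with $w=\omega_*(1+\varepsilon/2)$. For large $L$,

$$\tau=L^{1-\varepsilon+o(1)},\quad a=L^{\omega_*+o(1)},\quad L^{\omega_*(1-\varepsilon)}\le G\le L^{\omega_*(1-\varepsilon/2)},\quad r\ge L^{(1-\varepsilon)(1+\omega_*)/2}. \tag{13}$$

In particular $G=o(a)$. We claim that

$$P(U_L\ge a)\ge L^{-b\varepsilon}. \tag{14}$$

Since $L\Lambda(q)\sim3m\varepsilon\ln L$ and $\sqrt{L/q}/r\le L^\varepsilon$, Eq. (10) gives $\mathbb Ee^{qU_L}\ge L^{m\varepsilon}$. On $\mathcal G_\tau$, attaching a link at each end gives

$$Y_{-\tau,L+\tau}(0,0)\ge U_L-CG. \tag{15}$$

Hence $\mathbb E[e^{2qU_L};\mathcal G_\tau]\le2M_{L+2\tau}(2q)\le L^{4mK\varepsilon}$. The complement of $\mathcal G_\tau$ contributes $o(1)$ by the Cauchy–Schwarz inequality, because $\mathbb Ee^{4qU_L}\le Cr^{2m}M_L(4q)\le L^C$. The Paley–Zygmund inequality for $e^{qU_L}$ now gives Eq. (14).

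Equations (14) and (15), with $\mathbb EY_n\le0$, imply $\operatorname{Var}Y_{L+2\tau}\ge a^2L^{-b\varepsilon}$. As $\varepsilon$ is arbitrary, $\omega\ge\omega_*$. Thus $\omega=\omega_*$, which also holds trivially when $\omega_*=0$.

We turn to the pin. Fix $w\in(\omega,1)$ and a closed ball $B$, centered on the axis, that contains the support of $v$. The best gain available in an interval $I$ of layers is

$$A(I)=\max\Big\{0,\ \max_{s<t\text{ in }I}\ \sup_{x,y\in B}\big[h^\Delta_{s,t}(x,y)-f(t-s)\big]\Big\},\qquad A_n=A([0,n]).$$

Errors will be absorbed into

$$\Xi([s,t])=C\ln(t-s+2)+C\max\{|Y_{s',t'}(x,y)|,\ |\xi_{t'}(x)|\},$$

where $s\le s'<t'\le t$, and $x,y$ range within distance $\sqrt m$ of $B$. This variable depends only on the layers in $(s,t]$. By Eq. (11) with a smaller exponent and endpoint convexity, $\|\Xi([0,n])\|_p\le C_pn^w$ for every $p$, and the event $\Xi([0,n])>n^w$ is rare. We have

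$$\inf_{x,y\in B}h^\Delta_{s,t}(x,y)-f(t-s)\ge A([s+1,t-1])-\Xi([s,t]), \tag{16}$$

$$A([0,n])\le A([0,j])+A([j+1,n])+\Xi([0,n]). \tag{17}$$

For Eq. (16), use Eq. (8) to extend the optimal segment by two bulk segments. For Eq. (17), classify lines by their last visit to $B$ up to layer $j$ and their first visit after it. There are at most $n^2$ classes, and between these two visits the pin does not act.

These inequalities yield a finite-size criterion for binding:

$$\mathbb EA_n\le nF+Cn^w,\qquad P(A_n\ge cnF-Cn^w)\ge1/2. \tag{18}$$

The first part follows by averaging Eq. (16). For the second, Eq. (17) gives $\mathbb EA_{2n}\le2\mathbb EA_n+Cn^w$. Iterating, as in Ref. [13], gives $\mathbb EA_n\ge nF-Cn^w$.

A mean could be carried by unlikely samples, which we exclude by a stopping argument in the manner of Ref. [14]. Suppose $\lambda>0$ and $P(A_n\ge\lambda)\le1/2$. When $A_n\ge\lambda$, let $j+1$ be the first index with $A([0,j+1])\ge\lambda$. Its value is determined by the layers up to $j$. The variable $A([j+1,n])$ is independent of those layers and is stochastically smaller than $A_n$. By Eq. (17), the probabilities $P_i=P(A_n\ge i(\lambda+n^w))$ obey

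$$P_{i+1}\le\tfrac12P_i+P(\Xi>n^w),\qquad\text{so that}\qquad P_i\le2^{-i}+2P(\Xi>n^w).$$

Sum over $i<n$, and bound the rest of the mean by the Cauchy–Schwarz inequality, using the crude estimate $\|A_n\|_2\le Cn$. This gives $\mathbb EA_n\le C(\lambda+n^w)$. Hence $\lambda\ge cnF-Cn^w$, which completes the proof of Eq. (18).

Equation (6) now follows. Raising $\Delta$ from $\Delta_c$ to $\Delta_c+\theta$ is the same as shifting each $W_k$ by $\theta\psi$. For $n=\lceil\theta^{-2}\rceil$, the shift bound and Eq. (18) show that, *at* $\Delta_c$,

$$P\big(A_n\ge cnF(\Delta_c+\theta)-Cn^w\big)\ge c .$$

At $\Delta_c$ we also have $A_n\ge0$ and $\mathbb EA_n\le Cn^w$. Markov's inequality gives $F(\Delta_c+\theta)\le Cn^{w-1}\le C\theta^{2(1-w)}$. Since $w>\omega$ is arbitrary, this is Eq. (6).

To bound $\ell$ from above, let $\Delta>\Delta_c$ and fix $\eta>0$ and a large constant $\kappa$. By Eq. (18), there is an $n\le CF^{-1/(1-w)}$ with $P(A_n\ge\kappa n^w)\ge1/2$. Cut an interval of length $L\ge n^{1+\eta}$ into $j=\lfloor L/(n+2)\rfloor$ blocks, with lengths between $n+2$ and $2(n+2)$. Equations (8) and (16) give

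$$\inf_{x,y\in B}h^\Delta_{s,s+L}(x,y)-fL\ge\sum_{i=1}^jX_i,\qquad X_i=\kappa n^w\,\mathbf 1\{A^{(i)}\ge\kappa n^w\}-2\Xi^{(i)},$$

where $A^{(i)}$ refers to the interior of block $i$ and $\Xi^{(i)}$ to the whole block. The $X_i$ are independent, with $\|X_i\|_p\le C_pn^w$, and with mean at least $2n^w$ if $\kappa$ is large. By the Marcinkiewicz–Zygmund inequality, their sum is below $jn^w$ with probability at most $C_pj^{-p/2}$. Since $j\ge cL^{\eta/(1+\eta)}$, this event is rare in $L$, uniformly in $n$.

For large $L$ we have $jn^w\ge2L^w$. On the other hand, lines from $B$ to $B$ that avoid $B$ in between have total weight at most $e^{fL+L^w}$, outside a rare event. So the averaged probability that two given layers, $L$ apart, are consecutive visits to $B$ is $O(L^{-p})$ for every $p$.

Now take any layer $u$ and any $\tau\ge n^{1+\eta}$. The excursion from $B$ that covers $u$ is longer than $\tau$ with averaged probability $O(\tau^{-p})$. A shorter excursion does not feel the pin, so property (ii) applies to it. Thus $\mathbb E\langle\mathbf 1\{|x_u|>2r\}\rangle\le C_p\tau^{-p}$, with $r$ given by Eq. (12). Summing over dyadic $\tau$ gives

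$$\ell^2\le Cn^{(1+\eta)(1+w)}\le CF^{-(1+\eta)(1+w)/(1-w)}. \tag{19}$$

Hence $\ell<\infty$ above $\Delta_c$, and the left side of Eq. (5) is at most $\zeta/(1-\omega)$.

It remains to bound $\ell$ from below. We show that, for each small $\varepsilon$, there are arbitrarily large $L$ for which

$$F(\Delta)\le L^{\omega-1-\varepsilon}\quad\Longrightarrow\quad\ell(\Delta)^2\ge L^{2\zeta-b\varepsilon}. \tag{20}$$

If $\omega>0$, take $L,\tau,G,r$ as in Eq. (13). If $\omega=0$, take any large $L$, with $\tau=\lceil L^{1-\varepsilon}\rceil$ and $w=\varepsilon/4$ in Eq. (12). In both cases $\tau\ge L^{1-2\varepsilon}$ and $r\ge L^{\zeta-\varepsilon}$, and the hypothesis of Eq. (20) gives $FL\le G$.

For a length $L'\le5L$ to be chosen, let $Z^{\rm in}$ be the part of $Z^\Delta_{0,L'}$ from lines that stay in the tube $|x_k|\le3r$. Put

$$S=\sup_{|x|,|y|\le3r}\ln Z^{\rm in}(x,y)-fL'.$$

Join the optimal endpoints to the origin by two links, using Eq. (8). The links and the terms $\bar\xi$ involve layers that are independent of these endpoints. Averaging and using Eq. (11) gives

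$$\mathbb ES+f(L'+2\tau)-CG\le\mathbb E\,h^\Delta_{-\tau,L'+\tau}(0,0)\le(f+F)(L'+2\tau)+C.$$

So $\mathbb ES\le CG$. Since $S$ is convex in the disorder,

$$P(S\le CG)\ge1/2. \tag{21}$$

We claim that, with probability at least $L^{-b\varepsilon}$,

$$Z^{\rm in}(x,y)\le\tfrac12Z^\Delta_{0,L'}(x,y)\qquad\text{for all }|x|,|y|\le3r. \tag{22}$$

Suppose first that $\omega=0$, so that $m\le2$ by hypothesis, and take $L'=L$. Shift $W_1,\dots,W_{L-1}$ by the constant $-(r^mL)^{-1/2}$ on the ball of radius $4r$. This shift has bounded norm, and it lowers $S$ by at least $c\sqrt{L/r^m}\ge cL^{3\varepsilon/8}$, which is much larger than $G$. By Eq. (21) and the shift bound, $P(S\le-cL^{3\varepsilon/8})\ge c$. Property (i), applied at scale $L$ with exponent $\varepsilon/8$, gives $h^\Delta_{0,L}(x,y)\ge fL-CG$ outside a rare event. Equation (22) follows.

Suppose now that $\omega>0$. The events in Eqs. (14) and (21) involve the same impurities, so we must first move the bubble away from the tube. We do this by cutting it at an extreme point, as in the unfolding of self-avoiding walks [15]. Let $H=\{x:x^{(1)}\ge-r\}$, and let $h^H$ be $h^0$ with all intermediate points restricted to $H$. We show that, for some length $1\le L_1\le L$ and some $|g_1|\le2L^{\zeta+\varepsilon}$,

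$$P\Big(\sup_{x\in Q,\ y\in g_1+Q}h^H_{0,L_1}(x,y)\ge fL_1+a/3\Big)\ge L^{-b\varepsilon}. \tag{23}$$

Work on the event $\{U_L\ge a\}\cap\mathcal G_\tau\cap\mathcal G_L$, with the same $w$ at both scales. There are $x,y\in Q$ with $h^0_{0,L}(x,y)\ge fL+a-CG$. By property (ii) at both scales, at least half of this partition function comes from lines with two properties. They stay within $L^{\zeta+\varepsilon}$ of the axis, and between consecutive multiples of $\tau$ they stay within $r$ of their chords.

For such a line, choose $j$ to minimize $x^{(1)}_{j\tau}$, and choose $g\in r\mathbb Z^m$ with $x_{j\tau}\in g+Q$. The whole line then lies in $g+H$. The number of possible pairs $(j,g)$ is at most

$$(L/\tau+1)\,(CL^{\zeta+\varepsilon}/r)^m\le L^{b\varepsilon}.$$

So one pair carries weight at least $e^{fL+a-CG}$. Cut at layer $j\tau$, and bound the integral over $x_{j\tau}$ by $r^me^G$ times a supremum. At least one of the two pieces, restricted to $g+H$, then has a logarithmic weight exceeding $f$ times its length by $a/3$. If $j\tau$ is $0$ or $L$, there is only one piece and the same holds. By Eq. (14), one fixed choice of $j$, $g$ and piece succeeds with probability at least $L^{-b\varepsilon}$. A translation, and if necessary a reversal of the layers, gives Eq. (23).

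Translate the event in Eq. (23) by $6r$ in the first coordinate, so that it involves only the region $x^{(1)}\ge5r$. Require it in the layers $[\tau,\tau+L_1]$, and require its reversed copy in $[2\tau+L_1,2\tau+2L_1]$. Put $L'=2L_1+3\tau$. These two events and the event $\{S\le CG\}$ are independent, because $\xi$ has finite range. All three therefore occur, together with $\mathcal G_\tau$, with probability at least $L^{-b\varepsilon}$.

When they do, three links complete a line that leaves the tube, runs out along the first piece, and returns along the second. For all $|x|,|y|\le3r$ this gives

$$h^\Delta_{0,L'}(x,y)\ge fL'+2a/3-CG,\qquad \ln Z^{\rm in}(x,y)\le fL'+CG.$$

Since $G=o(a)$, Eq. (22) follows in this case too.

Now place the window $[-\tau,L'+\tau]$ anywhere along a long FL, and suppose that Eq. (22) and $\mathcal G_\tau$ hold. Conditioning on $x_0$ and $x_{L'}$ shows that, with thermal probability at least $1/2$, $|x_u|>3r$ for some $u\in[0,L']$. Let $s<u<t$ be the nearest layers at which the line is within $r$ of the axis. The pin does not act between them, and $Z^\Delta\ge Z^0$. So property (ii) bounds the probability of such an exit with $t-s\le\tau$ by $CL^2e^{-G/2}=o(1)$.

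With thermal probability at least $1/4$, the line is therefore farther than $r$ from the axis in at least $\tau$ layers of the window. Each window contributes at least $\tfrac14\tau r^2L^{-b\varepsilon}$ to the sum in Eq. (4), and has length at most $8L$. Tiling the line with windows proves Eq. (20).

For $\Delta\le\Delta_c$ we have $F=0$, so Eq. (20) gives $\ell=\infty$. Above $\Delta_c$, continuity lets us choose $\Delta$ with $F=L^{\omega-1-\varepsilon}$, and these values decrease to $\Delta_c$ as $L\to\infty$. The left side of Eq. (5) is thus at least $(\zeta-b\varepsilon)/(1-\omega+\varepsilon)$. Letting $\varepsilon\to0$ proves Eq. (5). Combining it with Eq. (6) gives Eq. (7), and the theorem is proved. ∎

We now compare Eq. (7) with earlier theories. The MF value $\zeta/(1-\omega)$ of Ref. [1] is smaller than $2\zeta$ unless $\omega=1/2$. It therefore fails in every dimension with $0<\omega<1/2$, however large. In $d=3$ the value $0.78$ is excluded with no numerical input, since $\nu_\perp\ge1$. With the exponents of Ref. [6] the bound is $\nu_\perp\gtrsim1.24$, which removes nearly half of the interval $1.3\pm0.6$ and is consistent with the value used in Ref. [4].

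Two other predictions are discussed in Ref. [1]. That of Kolomeisky and Straley can be written $\nu_\perp=\zeta/\min(y,1-\omega)$, with $y=(d-1)\zeta-1+\omega>0$. For $0<\omega<1/2$, it violates Eq. (7) in every $d\ge4$, and it can hold in $d=3$ only if $\omega\le1/4$. The extended necklace model gives $\nu_\perp=\zeta/\min[(d-1)\zeta-1,\,1]$ when $(d-1)\zeta>1$. It also violates Eq. (7) in every $d\ge4$ with $\omega>0$.

Hyperscaling itself survives. If $F$ and $\ell$ follow power laws, convexity of $F$ and Eq. (5) show that the contact fraction $dF/d\Delta$ scales as $\ell^{-x}$, with $x=2(1/\zeta-1)-1/\nu_\perp$. This is the relation recently proposed by McCulloch and Nahum [4].

The closest rigorous results concern pinning models with no bulk disorder. Giacomin and Toninelli proved a quadratic bound on the free energy for power-law bubble weights [16]. Lacoin proved the analogue of Eq. (6) for Gaussian disorder on the defect and a prescribed, nonrandom bubble cost $n^\omega$ with $\omega<1/2$ [13]. Here the bubble costs are random, correlated and of unknown size. The general bound of Ref. [7] applies to a length defined by finite-size scaling, which need not diverge like an intrinsic length [17]. Equation (7) concerns the actual distance of the FL from the pin.

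Several questions are left open. We have not determined $\nu_\perp$ or bounded it from above, and we neither prove nor use that $\Delta_c>0$. The lower bounds on $\ell$ hold along a sequence of pinning strengths, which suffices for any power law. Planar defects are not treated, and the case $\omega=0$ in $d\ge4$ is covered only by Eqs. (6) and (19). The simulations of Ref. [1] followed the free end of a lattice line at zero temperature, so comparison with them relies on universality. In a real sample, the results apply only while $\ell$ is small compared with the spacings between pins and between lines.

In summary, bulk randomness ties the localization length of a FL to its binding energy through the bulk exponents alone. It also hides small changes in the pinning strength over long distances. Together these effects force $\nu_\perp\ge2\zeta$, so that the localization length diverges faster than mean-field theory predicts.

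---

[1] L. Balents and M. Kardar, Europhys. Lett. **23**, 503 (1993); cond-mat/9303015.

[2] L.-H. Tang and I. F. Lyuksyutov, Phys. Rev. Lett. **71**, 2745 (1993); L. Balents and M. Kardar, Phys. Rev. B **49**, 13030 (1994).

[3] T. Hwa and T. Nattermann, cond-mat/9404031; H. Kinzelbach and M. Lässig, cond-mat/9405088.

[4] E. McCulloch and A. Nahum, arXiv:2609.00144.

[5] K. S. Alexander and G. Yıldırım, arXiv:1402.6660; R. Basu, V. Sidoravicius and A. Sly, arXiv:1408.3464.

[6] A. Pagnani and G. Parisi, arXiv:1611.08445. Their roughness exponent $\chi=0.3869(4)$ corresponds to $\zeta=1/(2-\chi)$.

[7] A. B. Harris, J. Phys. C **7**, 1671 (1974); J. T. Chayes, L. Chayes, D. S. Fisher and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).

[8] T. Hwa and D. S. Fisher, cond-mat/9309016; Y. Bakhtin and D. Dow, arXiv:2303.04224.

[9] A. Ehrhard, Math. Scand. **53**, 281 (1983); V. I. Bogachev, *Gaussian Measures* (AMS, 1998), Chap. 4.

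[10] K. S. Alexander, Ann. Appl. Probab. **3**, 81 (1993); K. S. Alexander and N. Zygouras, Electron. J. Probab. **18**, no. 5 (2013).

[11] G. Paouris and P. Valettas, Ann. Probab. **46**, 1441 (2018); for polymers, Z. Liu and Z. Xie, arXiv:2609.12820.

[12] R. Basu, V. Sidoravicius and A. Sly, arXiv:2312.14143.

[13] H. Lacoin, arXiv:1405.6875.

[14] J. Hoffmann-Jørgensen, Studia Math. **52**, 159 (1974).

[15] J. M. Hammersley and D. J. A. Welsh, Quart. J. Math. **13**, 108 (1962).

[16] G. Giacomin and F. L. Toninelli, Commun. Math. Phys. **266**, 1 (2006).

[17] C. Monthus and T. Garel, cond-mat/0605448.
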